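\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\GC}{{\rm GC}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\kb}{\overline{k}}

\begin{document}

\begin{center}
{\bf \large Counting primes of co-GK dimension one\\ in Goldie algebras of quadratic growth}

\vspace{5mm}
Keywords: GK dimension, quadratic growth, Goldie rings, PI rings,\\ length of a matrix algebra.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the prime ideals $P$ for which $A/P$ has GK dimension one, where $A$ is a finitely generated non-PI prime algebra of quadratic growth. Our first result is that if $A$ is Goldie then, over any field, there are at most $25\,\GC(A)$ such primes, where $\GC(A)$ is the growth constant of $A$. This proves a conjecture that Bell and Smoktunowicz made for Noetherian algebras. We next consider domains over an algebraically closed field. Here we lower the bound to $4\,\GC(A)$, and in many cases to $2\,\GC(A)+1$. Finally, we show that the last bound is attained with arbitrarily large growth constants, so the linear order of our bounds is optimal.
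\end{abstract}

\section{Introduction}
We study the prime ideals of algebras of quadratic growth. Let $k$ be a field and let $A$ be a finitely generated $k$-algebra. A \emph{frame} of $A$ is a finite dimensional generating subspace that contains $1$. The algebra has \emph{quadratic growth} if, for a frame $V$, the ratio $\dim(V^n)/n^2$ stays between two positive constants. Its \emph{growth constant} is then
$$\GC(A)\ =\ \inf_V\ \limsup_{n\to\infty}\ \dim(V^n)/n^2,$$
where $V$ runs over all frames. A prime ideal $P$ has \emph{co-GK $1$} if $A/P$ has GK dimension one. Our reference for GK dimension is Krause and Lenagan \cite{KL}.

Primes of co-GK $1$ play the role of curves on a surface, and a commutative surface has infinitely many curves. In contrast, Bell and Smoktunowicz \cite[Theorem 1.1]{BS} proved that a prime monomial algebra of quadratic growth has only finitely many such primes, and they bounded the number in terms of the growth. They proposed the following counterpart of their theorem.

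\begin{conj}[{\cite[Conjecture 1.2]{BS}}]\label{conj}
The number of primes of co-GK $1$ in a finitely generated non-PI prime Noetherian algebra $A$ of quadratic growth is bounded by a function of $\GC(A)$ alone, which does not depend on the base field.
\end{conj}

The closest earlier work is due to Bell \cite[Theorem 2.7]{Bell}, who proved that the number is finite when $A$ is a domain. He remarks that for domains his argument gives a bound in terms of the growth of a frame, and he asks for the best such bound \cite[\S 3]{Bell}. (His introduction also states finiteness, without a bound, for prime Goldie algebras.) The argument needs an element of the frame whose centralizer is small. When there are zero divisors a frame need not contain such an element, and enlarging the frame changes the growth.

Our first result proves Conjecture \ref{conj}, with a linear function and a weaker hypothesis. It is enough that $A$ be Goldie on one side.

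\begin{thm}\label{thm: main}
Let $k$ be a field and let $A$ be a finitely generated non-PI prime Goldie $k$-algebra of quadratic growth. Then $A$ has at most $25\,\GC(A)$ primes of co-GK $1$.
\end{thm}

The proof rests on the existence of elements of small degree that vanish in all matrix images of a given size.

\begin{thm}\label{thm: element}
Let $A$ be as in Theorem \ref{thm: main} and let $V$ be a frame of $A$. For infinitely many $t$ there is a regular element $b\in V^{\lfloor 25t/2\rfloor}$ that lies in the kernel of every $k$-algebra homomorphism $A\to M_s(K)$ with $s\le t$ and $K$ a field extension of $k$.
\end{thm}

Here we use the linear bound for the length of a matrix algebra, proved in a recent preprint of Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA}. Any linear bound would serve, at the cost of changing the number $25$. To deduce Theorem \ref{thm: main}, we thicken each prime of co-GK $1$ to a representation of dimension close to $t$. Each prime then accounts for about $t$ infinite dimensional factors in a filtration of $A/bA$ (after extending scalars), and the degree of $b$ limits the total number of such factors.

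We next turn to domains, where a refinement of Bell's argument gives better constants.

\begin{thm}\label{thm: domain}
Let $k$ be algebraically closed and let $A$ be a finitely generated non-PI domain of quadratic growth over $k$. Then $A$ has at most $4\,\GC(A)$ primes of co-GK $1$. It has at most $2\,\GC(A)+1$ of them if any one of the following holds:
\begin{enumerate}
\item $A/P$ is commutative for at least one prime $P$ of co-GK $1$;
\item the equation $xy-yx=1$ has no solution in the quotient ring of $A$;
\item $k$ has positive characteristic.
\end{enumerate}
\end{thm}

Bell and Smoktunowicz note in \cite{BS} that they know no Noetherian example exceeding $2\,\GC(A)+1$. Finally, we check that this value is attained by a familiar family of Ore extensions.

\begin{thm}\label{thm: example}
Let $k$ be algebraically closed of characteristic zero. For every $d\ge 2$ there is a finitely generated non-PI Noetherian domain $A$ of quadratic growth over $k$ with $\GC(A)=(d-1)/2$ and exactly $d$ primes of co-GK $1$, all with commutative quotient.
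\end{thm}

Thus the second bound in Theorem \ref{thm: domain} is sharp, and Theorem \ref{thm: main} is optimal up to the constant factor. We have not determined the best constant for Goldie algebras, nor removed the Goldie hypothesis; see Question \ref{quest}.

\section{Elements that vanish in matrix images}
In this section and the next, $A$ is a finitely generated non-PI prime right Goldie algebra of quadratic growth. We let $Q$ be its simple Artinian quotient ring and $Z$ the centre of $Q$. We fix a frame $V$ and put
$$C\ =\ \limsup_{n\to\infty}\ \dim(V^n)/n^2.$$

We use two standard results. The first is Bergman's gap theorem \cite[Lemma 2.4 and Theorem 2.5]{KL}: if $W$ is a frame of any finitely generated algebra, then either $\dim(W^n)={\rm O}(n)$ or $\dim(W^n)\ge n^2/2$ for all $n$. The second describes finitely generated algebras $B$ of GK dimension at most one \cite{SW,SSW}. Such an algebra is PI, and its zero ideal is a finite product of primes. If $B$ is prime of GK dimension one, then it is a finite module over its finitely generated centre, and each nonzero ideal has finite codimension and contains a nonzero central element. If in addition the base field is algebraically closed, then by Tsen's theorem the central localization of $B$ is $M_d(F)$, with $F$ the function field of a curve.

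We also need the following result on a problem of Paz \cite{Paz}. It improves Shitov's bound ${\rm O}(d\log d)$ \cite{Sh}.

\begin{thm}[\cite{VGSA}]\label{thm: paz}
Let $K$ be a field and let $\Sigma$ generate $M_d(K)$ as a $K$-algebra. Then the products of at most $(3/\sqrt2)d-2$ elements of $\Sigma$, including the empty product, span $M_d(K)$.
\end{thm}

We write $\kappa=3/\sqrt2$. A well-known argument extends the bound to subalgebras.

\begin{lem}\label{lem: length}
Let $K$ be a field and let $\Sigma\subseteq M_s(K)$. Then the $K$-algebra generated by $\Sigma$ is spanned by the words in $\Sigma$ of length at most $\kappa s$.
\end{lem}
{\bf Proof.} We may assume that $K$ is algebraically closed. Take a composition series $0=Y_0\subset\cdots\subset Y_q=K^s$ for the right action of $\Sigma$, and let $d_i=\dim(Y_i/Y_{i-1})$ and $\ell_i=\lfloor\kappa d_i\rfloor$. Write a word of length $\sum\ell_i$ as $w_q\cdots w_1$, with $w_i$ of length $\ell_i$. By Burnside's theorem and Theorem \ref{thm: paz}, there is a linear combination $w_i'$ of words shorter than $w_i$ such that $Y_i(w_i-w_i')\subseteq Y_{i-1}$. Then $(w_q-w_q')\cdots(w_1-w_1')=0$, so our word is a linear combination of shorter words. As $\sum\ell_i\le\kappa s$, the lemma follows. \qed

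\begin{rem}\label{rem: bimod}
If $L$ is a left $Q$-submodule of $Q^s$ with $LA\subseteq L$, then $LQ\subseteq L$. The same holds with the sides exchanged.
\end{rem}
Indeed, for regular $b\in A$ the submodule $Lb$ of $L$ has the same length as $L$, and so $Lb^{-1}=L$.

\begin{lem}\label{lem: regular}
There is a constant $p_0$ such that, for every $p$ and every nonzero $c\in V^p$, the ideal $AcA$ contains a regular element lying in $V^{p+p_0}$.
\end{lem}
{\bf Proof.} Let $g$ be the length of $Q$ as a module over itself. If $0\ne c\in A$, the right ideals $V^icQ$ increase strictly until they reach $Q$, by Remark \ref{rem: bimod}. Hence $V^gcQ=Q$, and likewise $QcV^g=Q$. Fix $u\in A$ such that $uQ$ is a minimal right ideal. Then $Qu$ is a minimal left ideal, and we can fix $y_1,\ldots,y_g\in V^g$ with $Q=\bigoplus Quy_i$.

Now let $0\neq c\in V^p$. Since $cV^guQ=cQ$, there is $w\in V^g$ with $cwu\ne0$. Then $cwuQ$ is a minimal right ideal, so $Q=\bigoplus_{i=1}^g a_icwuQ$ for some $a_i\in V^g$. Left multiplication by each $a_icw$ is injective on $uQ$. Put
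$$b\ =\ \sum_{i=1}^g a_icwuy_i.$$
If $q\in Q$ and $bq=0$, then $a_icwuy_iq=0$ for all $i$. Hence $uy_iq=0$ for all $i$, and so $q=0$. Thus $b$ is a unit of $Q$. If $u\in V^j$ we may take $p_0=3g+j$. \qed

The second part of the next lemma is a case of a result of Martindale \cite{Mar}.

\begin{lem}\label{lem: centre}
\begin{enumerate}
\item There are a regular element $b_0\in A$ and an integer $p_1$ such that $b_0Z\subseteq V^{p_1}$.
\item If $\sum a_i\otimes a_i'$ is a nonzero element of $Q\otimes_ZQ$, then $\sum a_iua_i'\ne0$ for some $u\in A$.
\end{enumerate}
\end{lem}
{\bf Proof.} The $Z$-algebra $ZA$ is not PI, so by Bergman's theorem
\begin{equation}\label{eq: lower}
\dim_Z(ZV^n)\ \ge\ n^2/2.
\end{equation}
Let $\zeta_1,\ldots,\zeta_s\in Z$ be linearly independent over $k$. Choose a regular $b_0\in A$ and an integer $p_1$ with $b_0\zeta_i\in V^{p_1}$ for all $i$. If elements $w_j\in V^n$ are independent over $Z$, then the elements $b_0\zeta_iw_j\in V^{n+p_1}$ are independent over $k$. Hence $s\le 2C$ by (\ref{eq: lower}). So $Z$ is finite dimensional over $k$, and taking the $\zeta_i$ to be a basis gives the first part.

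For the second part we may assume that $a_1,\ldots,a_s$ are independent over $Z$. By Remark \ref{rem: bimod}, $L=Q(a_1,\ldots,a_s)A$ is a sub-bimodule of $Q^s$. The $Q$-bimodule $Q$ is simple with endomorphism ring $Z$, so every proper sub-bimodule of $Q^s$ satisfies a nontrivial linear equation with coefficients in $Z$. Hence $L=Q^s$. If $\sum a_iua_i'=0$ for all $u\in A$, then $\sum l_ia_i'=0$ for all $(l_i)\in L$, and so every $a_i'$ is zero. \qed

\noindent{\bf Proof of Theorem \ref{thm: element}.} Let $h(n)=\dim_Z(ZV^n)$. By (\ref{eq: lower}), the number $\limsup h(n)/n^2$ is positive and finite. Let $n$ run through a sequence along which this upper limit is attained, and put $a_0=\lfloor 0.41\,n\rfloor$. Since $0.41\cdot2.41<1$, for large $n$ in this sequence we have
$$h(n)^2\ >\ h(a_0)\,h(2n+a_0).$$
For $f=\sum a_i\otimes a_i'\in Q\otimes_Z Q$ write $f(u)=\sum a_iua_i'$. The inequality shows that the resulting map
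$$ZV^n\otimes_ZZV^n\ \longrightarrow\ \Hom_Z(ZV^{a_0},ZV^{2n+a_0})$$
has a nonzero element $f$ in its kernel. By Lemma \ref{lem: centre}, $f(A)\ne0$. So there is a largest integer $a\ge a_0$ with $f(V^a)=0$, and we can choose $u\in V^{a+1}$ with $f(u)\ne0$. Put $c=b_0f(u)$. Then
$$0\ne c\in V^{p_1+2n+a+1},\qquad 2n+a+1\ \le\ 5.88\,(a+1),$$
where the inequality holds because $0.41\,n\le a+1$.

Let $t=\lfloor a/\kappa\rfloor$, and let $\rho:A\to M_s(K)$ be a $k$-algebra homomorphism with $s\le t$. Write $f=\sum\zeta_iv_i\otimes v_i'$ with $\zeta_i\in Z$ and $v_i,v_i'\in V^n$. Since $b_0\zeta_iv_i\in A$, we can form the $K$-linear map
$$y\ \longmapsto\ \sum_i\rho(b_0\zeta_iv_i)\,y\,\rho(v_i')$$
on $M_s(K)$. It vanishes on $\rho(V^a)$. By Lemma \ref{lem: length}, $\rho(u)$ lies in the $K$-span of $\rho(V^a)$, so the map vanishes at $\rho(u)$ as well. In other words, $\rho(c)=0$.

By Lemma \ref{lem: regular}, $AcA$ contains a regular element $b\in V^p$ with $p\le 5.88\,\kappa t+{\rm O}(1)$. Since $5.88\,\kappa<12.48$ and $t$ tends to infinity with $n$, we have $p\le 25t/2$ for large $n$. \qed

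\section{Prime ideals of co-GK $1$}
In this section we prove Theorem \ref{thm: main}. We work with right modules over $R=A\otimes_k\kb$, and we do not assume that $R$ is prime or Goldie. We keep the letter $V$ for $V\otimes_k\kb$, and dimensions are over $\kb$ unless indicated. Regular elements of $A$ stay regular in $R$.

A module is \emph{locally finite} if its cyclic submodules are finite dimensional. Since $R$ is finitely generated, these modules form a localizing subcategory. Let $\mathcal C$ be the quotient category, and let $\lambda(M)$ be the length of a module $M$ in $\mathcal C$. Thus $\lambda(M)$ is the supremum of the lengths of chains of submodules in which no factor is locally finite.

We recall some facts about a module $N$ with no nonzero locally finite submodule \cite[Chapters IX and X]{St}. A morphism $M\to N$ in $\mathcal C$ is represented by a homomorphism from a submodule of $M$ to $N$, and $\Hom_R(M,N)$ embeds in $\Hom_{\mathcal C}(M,N)$. Moreover $\End_{\mathcal C}(N)=\End_R(\widetilde N)$ for a module $\widetilde N\supseteq N$ with $\widetilde N/N$ locally finite.

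Suppose that $M$ is the union of finite dimensional subspaces $M_n$ with $M_nV\subseteq M_{n+1}$. Then
\begin{equation}\label{eq: length}
\lambda(M)\ge s\quad\Longrightarrow\quad\dim(M_n)\ \ge\ sn-{\rm O}(1).
\end{equation}
To see this, choose in each of $s$ factors of a chain an element $m$ that generates an infinite dimensional module, and note that $\dim(mV^j)>j$ for all $j$. We say that a cyclic module $mR$ has \emph{linear growth} if $\dim(mV^n)={\rm O}(n)$. Such a module has finite length in $\mathcal C$.

\begin{lem}\label{lem: growth}
Let $b$ be a regular element of $A$ that lies in $V^p$.
\begin{enumerate}
\item The module $R/bR$ has linear growth, and $\lambda(R/bR)\le 2Cp$.
\item If $J$ is a right ideal of $R$ and $I$ is an ideal containing $b$, then $\lambda(J/JI)\le 2Cp$.
\end{enumerate}
\end{lem}
{\bf Proof.} Let $M_n$ be the image of $V^n$ in $R/bR$. As $bV^{n-p}\subseteq V^n$, we have $\dim(M_n)\le\dim(V^n)-\dim(V^{n-p})$, where negative powers of $V$ are taken to be zero. Hence
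\begin{equation}\label{eq: sum}
\sum_{j\le n}\dim(M_j)\ \le\ p\dim(V^n).
\end{equation}
Since $\dim(M_j)$ is nondecreasing, this gives linear growth. Together with (\ref{eq: length}) it gives the bound on $\lambda$.

For the second part, let $J_n=J\cap V^n$ and let $M_n$ be its image in $J/JI$. As $J_{n-p}b\subseteq J_n\cap JI$, we have $\dim(M_n)\le\dim(J_n)-\dim(J_{n-p})$. So (\ref{eq: sum}) holds again. \qed

We call an ideal $I$ of $R$ \emph{large} if $I\cap A\neq(0)$; equivalently, if it contains a regular element of $A$. Products of large ideals are large. If $R/I$ is PI then $I$ is large, because $A$ is not PI. Conversely, if $I$ is large then $R/I$ has GK dimension at most one by Lemma \ref{lem: growth}, so $I$ contains a product $P_1\cdots P_q$ of large primes. Putting $I_i=P_1\cdots P_i+I$, we get a chain of large ideals
\begin{equation}\label{eq: chain}
R=I_0\supseteq I_1\supseteq\cdots\supseteq I_q=I,\qquad I_{i-1}P_i\subseteq I_i.
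\end{equation}

We now fix a prime $P$ of $R$ of co-GK $1$; it is large. Let $M_d(F)$ be the quotient ring of $R/P$ and let $S=F^d$ be its simple module. Over $R/P$ the module $S$ is uniform, torsion-free and injective, with endomorphism ring $F$. Torsion $R/P$-modules are locally finite, so $S$ is a simple object of $\mathcal C$. When $\lambda(M)<\infty$, we let $\lambda_P(M)$ be the multiplicity of $S$ as a composition factor of $M$ in $\mathcal C$.

Let $E$ be the injective hull of $S$ over $R$. For an ideal $I$, put $E_I=\{e\in E~|~eI=0\}$. We record three observations.
\begin{enumerate}
\item[(a)] If $\lambda(M)<\infty$, then $\lambda_P(M)=0$ if and only if $\Hom_R(M,E)=0$. Indeed, both conditions say that no submodule of $M$ has a nonzero homomorphism to $S$.
\item[(b)] We have $E_P=S$, and $E_{P'}=0$ for every large prime $P'\ne P$. The first statement holds because $S$ is injective over $R/P$. If $E_{P'}\neq0$, then $P'$ annihilates a nonzero submodule of $S$, so $P'\subseteq P$. This forces $P'=P$, as proper quotients of $R/P'$ are finite dimensional. In particular, different primes of co-GK $1$ give non-isomorphic simple objects of $\mathcal C$.
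\item[(c)] There is a constant $r=r(P)$ such that $\lambda_P(M)\le r$ for every subquotient $M$ of the module $R$ that is annihilated by a large prime. For the prime $P$ this is Lemma \ref{lem: growth}(2). For any other large prime, the same lemma gives $\lambda(M)<\infty$, and then $\lambda_P(M)=0$ by (a) and (b).
\end{enumerate}

The modules $E_I$ supply the representations to which we shall apply Theorem \ref{thm: element}.

\begin{lem}\label{lem: rep}
Let $I$ be a large ideal. Then the $\kb$-structure on $E_I$ extends to the structure of an $F$-vector space of dimension $\lambda_P(R/I)$ on which $R$ acts $F$-linearly.
\end{lem}
{\bf Proof.} By (a) we may assume that $E_I\ne0$. Then $I\subseteq P$ and $S\subseteq E_I$. Let $\mathcal O=\End_R(E_I)$. Restriction to $S=E_P$ gives a homomorphism $\mathcal O\to F$, which is onto because $E$ is injective. Let $\mathfrak n$ be its kernel.

The chain (\ref{eq: chain}) gives a filtration of $E_I$ by $\mathcal O$-submodules, with factors
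$$E_{I_i}/E_{I_{i-1}}\ \cong\ \Hom_R(I_{i-1}/I_i,\,E_{P_i}).$$
Put $M=I_{i-1}/I_i$. If $P_i\ne P$, then both this factor and $\lambda_P(M)$ vanish. If $P_i=P$, then the factor is $\Hom_R(M,S)$, which is annihilated by $\mathfrak n$. Its dimension over $F$ is the length of $M\otimes_{R/P}M_d(F)$ over $M_d(F)$. This length is $\lambda_P(M)$, because the natural map from $M$ to the tensor product has locally finite kernel and cokernel. It follows that $\mathfrak n^q=0$, and that it suffices to split $\mathcal O\to F$ as a map of $\kb$-algebras.

The ring $F\otimes_{\kb}F$ is a localization of the coordinate ring of a smooth affine curve over $F$, so it has global dimension at most one. Hence the Hochschild cohomology group $H^2(F,N)={\rm Ext}^2_{F\otimes_{\kb} F}(F,N)$ vanishes for every $\kb$-central bimodule $N$, and every square-zero extension of the $\kb$-algebra $F$ splits \cite[\S 9.3]{We}. We can therefore lift the identity map of $F$ to $\mathcal O/\mathfrak n^2,\ \mathcal O/\mathfrak n^3,\ldots$ in turn, and so to $\mathcal O$. \qed

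We must show that these representations can be arbitrarily large. The main step is the following lemma.

\begin{lem}\label{lem: faithful}
Let $H$ be a cyclic module of linear growth in which no nonzero element is annihilated by a large ideal. Then $\lambda_P(H)=0$.
\end{lem}
{\bf Proof.} Ideals of finite codimension are large, so $H$ has no nonzero locally finite submodule.

We first claim that every simple subobject of $H$ in $\mathcal C$ has endomorphism ring $\kb$. Represent the subobject by a submodule $M=mR$ of $H$. Suppose that the division algebra $\End_R(\widetilde M)$ contains an element $\gamma\notin\kb$. Then $\gamma$ is transcendental, and $\widetilde M$ is a vector space over $K=\kb(\gamma)$. The module $(M+\gamma M)/M$ is cyclic and locally finite. So there is a finite dimensional subspace $X$ containing $\gamma m$ such that $M+\gamma M=M+X$. Choose $p$ with $XV\subseteq mV^p+X$. By induction,
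$$\gamma mV^n\ \subseteq\ XV^n\ \subseteq\ mV^{n+p}+X.$$
As $M$ has linear growth, there is a constant $D$ such that, for infinitely many $n$, the space $U=mV^n$ satisfies $\dim(U+\gamma U)\le\dim(U)+D$. For these $n$,
$$\dim(U+\gamma U+\cdots+\gamma^jU)\ \le\ \dim(U)+jD\qquad{\rm for~all}~j,$$
and so $\dim_K(KU)\le D$. Hence $\dim_K(KM)\le D$. Since $R$ acts $K$-linearly on $KM$, the annihilator of $M$ has PI quotient and is therefore large. This contradiction proves the claim.

Since $H$ has finite length, the claim shows that $\Hom_{\mathcal C}(M',H)$ is finite dimensional for every simple object $M'$. The same then holds for every $M'$ of finite length. Choose a regular element $b$ of $A$ lying in $P$, say $b\in V^{\ell}$. Taking $M'=R/bR$, we see that right multiplication by $b$ has finite dimensional kernel on $H$.

Write $H=hR$. Let $N$ be a submodule of $H$ and put $N_n=N\cap hV^n$. As $N_{n-\ell}\,b\subseteq N_n\cap NP$, the image of $N_n$ in $N/NP$ has dimension at most
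$$\dim(N_n)-\dim(N_{n-\ell})+{\rm O}(1).$$
By linear growth, this is bounded along an infinite sequence of values of $n$. Thus $N/NP$ is finite dimensional, and $N$ has no nonzero homomorphism to $S$. \qed

\begin{prop}\label{prop: deep}
For every $t\ge0$ there is a large ideal $I$ such that
$$t-r\ \le\ \lambda_P(R/I)\ \le\ t.$$
\end{prop}
{\bf Proof.} Along a chain (\ref{eq: chain}), the numbers $\lambda_P(R/I_i)$ start at $0$ and increase in steps of at most $r$, by (c). So it is enough to show that $\lambda_P(R/I)$ is unbounded as $I$ runs over the large ideals.

Suppose instead that it attains a maximum at $I$. For every large ideal $I'$ we then have $\lambda_P(I/I'I)=0$, and so $E_{I'I}=E_I$ by (a). This says that no nonzero element of $E/E_I$ is annihilated by a large ideal.

Choose $q$ such that $I$ contains a product of $q$ large primes. Choose a regular element $b$ of $A$ lying in $P$, and an integer $j>qr$. The module $H=R/b^jR$ has a filtration with $j$ factors isomorphic to $R/bR$, and each of these maps onto $R/P$. Hence $\lambda_P(H)\ge j$. Put
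$$H_0=\bigcap_\varphi\ker(\varphi),\qquad H_1=\bigcap_\varphi\varphi^{-1}(E_I),$$
where $\varphi$ runs over $\Hom_R(H,E)$.

Since $E$ is injective, $\Hom_R(H_0,E)=0$, and so $\lambda_P(H_0)=0$. The module $H_1/H_0$ is annihilated by $I$, so $\lambda_P(H_1/H_0)\le qr$ by (c). Finally, $H/H_1$ embeds in a product of copies of $E/E_I$, so $\lambda_P(H/H_1)=0$ by Lemma \ref{lem: faithful}. Adding these gives $j\le qr$, a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{thm: main}.} Let $P_0$ be a prime of $A$ of co-GK $1$. The algebra $(A/P_0)\otimes_k\kb$ has GK dimension one and its zero ideal is a finite product of primes. These primes cannot all have finite codimension, so $P_0$ lies in a prime $P$ of $R$ of co-GK $1$. We have $P\cap A=P_0$, since proper quotients of $A/P_0$ are finite dimensional. It is therefore enough to count primes of $R$.

Let $P_1,\ldots,P_m$ be distinct primes of $R$ of co-GK $1$, and let $r$ be the largest of the constants $r(P_i)$. Take $t$ and $b$ as in Theorem \ref{thm: element}. For $P=P_i$, choose $I$ as in Proposition \ref{prop: deep}. By Lemma \ref{lem: rep}, $A$ acts on $E_I$ by matrices of size at most $t$ over a field, and so $E_Ib=0$. Thus every homomorphism $R/I\to E$ vanishes on $(bR+I)/I$. By the injectivity of $E$ and (a), we get $\lambda_P((bR+I)/I)=0$. Consequently
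$$\lambda_P(R/bR)\ \ge\ \lambda_P\big(R/(bR+I)\big)\ =\ \lambda_P(R/I)\ \ge\ t-r.$$
We sum over $i$ and use (b) and Lemma \ref{lem: growth}(1) to obtain
$$m(t-r)\ \le\ \lambda(R/bR)\ \le\ 25\,Ct.$$
Since $t$ can be arbitrarily large, $m\le25\,C$. Taking the infimum over all frames $V$ gives the theorem. \qed

\section{Domains of quadratic growth}
In this section we prove Theorem \ref{thm: domain}. We assume that $k$ is algebraically closed and that $A$ is a domain, and we keep the notation $Q$, $V$ and $C$. The idea of comparing the kernel and the cokernel of $[x,\cdot\,]$ is Bell's \cite[\S 2]{Bell}. We sharpen his estimates, and we show that a suitable element of the cokernel cancels the whole contribution of the kernel.

Let $x\in V\setminus k$; it is transcendental over $k$. Let $\Gamma$ be its centralizer in $A$ and put $\sigma(n)=\dim(\Gamma\cap V^n)$. Bell \cite[Lemma 2.2]{Bell} shows that $\sigma(n)={\rm O}(n)$ for any transcendental element of a frame of a finitely generated non-PI domain of quadratic growth. Hence $\Gamma$ has finite rank over $k[x]$, and $L=k(x)\Gamma\subseteq Q$ is a finite dimensional division algebra over $k(x)$. It follows that every nonzero left ideal of $\Gamma$ contains a nonzero element of $k[x]$. By Tsen's theorem, $\Gamma$ is commutative.

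The right $L$-vector space $AL$ is infinite dimensional, since otherwise $A$ would be PI. So we can choose $a_j\in V^j$, for $j\ge 0$, that are right linearly independent over $L$. The sum of the subspaces $a_j(\Gamma\cap V^{n-j})$ of $V^n$ is direct, which gives
\begin{equation}\label{eq: cent}
\sum_{j\le n}\sigma(j)\ \le\ \dim(V^n).
\end{equation}

Let $X$ be the left $\Gamma$-module $A/[x,A]$, and let $\tau(n)$ be the dimension of the image of $V^n$ in $X$. The subspace $[x,V^{n-1}]$ of $V^n$ has dimension $\dim(V^{n-1})-\sigma(n-1)$, and so
\begin{equation}\label{eq: coker}
\sum_{j\le n}\tau(j)\ \le\ \dim(V^n)+\sum_{j\le n}\sigma(j).
\end{equation}

\begin{lem}\label{lem: coker}
Suppose that $A$ has $m\ge1$ distinct primes of co-GK $1$. Then there is an integer $p$ such that $\tau(n+p)\ge mn$ for all $n$. If $X$ is not a torsion $k[x]$-module, then $p$ can be chosen so that also
$$\tau(n+p)\ \ge\ (m-1)n+\sigma(n)\qquad{\it for~all}~n.$$
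\end{lem}
{\bf Proof.} Call the primes $P_1,\ldots,P_m$. Let $Q_i=M_{d_i}(F_i)$ be the quotient ring of $A/P_i$ and put $X_i=Q_i/[x,Q_i]$. There are natural $\Gamma$-linear maps $X\to X_i$. Choose $z_i\in\bigcap_{j\ne i}P_j$ whose image in $A/P_i$ is central and nonzero.

The centralizer of a $d_i\times d_i$ matrix has dimension at least $d_i$, so $\dim_{F_i}(X_i)\ge d_i$. Pick $u\in A$ whose image in $Q_i$ has rank one. There is an $F_i$-linear map $Q_i\to Q_i$ that induces an embedding of $uQ_i$ in $X_i$. After multiplication by a nonzero scalar, this map has the form $y\mapsto\sum_l c_lyc_l'$ with $c_l,c_l'\in A$. The image of $uV^n$ in $Q_i$ has dimension at least $n$ over $k$. Hence, for a suitable $p$ independent of $n$, the set
$$\Big\{\,z_i\sum_l c_l\,uv\,c_l'~\Big|~v\in V^n\Big\}$$
is a subspace of $V^{n+p}$ whose image in $X_i$ has dimension at least $n$ and whose image in $X_j$ is zero for $j\ne i$. This proves the first inequality.

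Now suppose that the class of $\xi\in A$ in $X$ is not torsion. If its image in some $X_i$ is not torsion, replace $\xi$ by $z_i\xi$. Otherwise replace $\xi$ by $g(x)\xi$, where $0\ne g\in k[x]$ annihilates all of these images, and put $i=1$. In both cases the class of $\xi$ is still not torsion, and it maps to zero in $X_j$ for all $j\ne i$. Its annihilator in $\Gamma$ meets $k[x]$ trivially, and so is zero. Enlarge $p$ so that $\xi\in V^p$. Then the image of $(\Gamma\cap V^n)\xi\subseteq V^{n+p}$ in $X$ has dimension $\sigma(n)$ and lies in the kernel of $X\to\prod_{j\ne i}X_j$. The image of $V^{n+p}$ in this product has dimension at least $(m-1)n$, and the second inequality follows. \qed

\noindent{\bf Proof of Theorem \ref{thm: domain}.} The first inequality of Lemma \ref{lem: coker}, together with (\ref{eq: cent}) and (\ref{eq: coker}), gives $mn^2/2\le2\dim(V^{n+p})$. Hence $m\le4C$. If $X$ is not torsion, then the second inequality and (\ref{eq: coker}) give
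$$(m-1)n^2/2\ \le\ \dim(V^{n+p})+\sum_{n<j\le n+p}\sigma(j)\ =\ \dim(V^{n+p})+{\rm O}(n),$$
and so $m\le2C+1$. It remains to show that, in each of the three cases, every frame $V$ contains an $x\notin k$ for which the class of $1$ in $X$ is not torsion.

In the first case, choose $x\in V$ transcendental modulo $P$; this works because $[x,A]\subseteq P$. In the other two cases take any $x\in V\setminus k$, and suppose that $[x,w]=g(x)\ne0$ for some $w\in A$ and $g\in k[x]$. Then $[x,wg(x)^{-1}]=1$ in $Q$, which is excluded in the second case. If $k$ has characteristic $\ell>0$, then $[x^\ell,w]=\ell x^{\ell-1}g(x)=0$. So $x$ and $w$ both lie in the centralizer of $x^\ell$. This centralizer is commutative, by the argument given for $\Gamma$, and this contradicts $[x,w]\ne0$. \qed

Theorems \ref{thm: main} and \ref{thm: domain}, together with the monomial case treated in \cite{BS}, suggest the following question.

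\begin{quest}\label{quest}
Does every finitely generated non-PI prime algebra $A$ of quadratic growth have at most $2\,\GC(A)+1$ primes of co-GK $1$?
\end{quest}
For algebras that are neither Goldie nor monomial, we do not know in general whether the number is finite.

\section{Construction}
We now give the examples for Theorem \ref{thm: example}. Let $k$ be algebraically closed of characteristic zero. Let $g\in k[x]$ have degree $d\ge2$ and distinct roots, and put
$$A\ =\ k\{x,y\}/(yx-xy-g(x)).$$

\noindent{\bf Proof of Theorem \ref{thm: example}.} The algebra $A$ is an Ore extension of $k[x]$, so it is a Noetherian domain with basis $\{x^iy^j\}$. It is not PI, because $x$ and $yg(x)^{-1}$ generate a Weyl algebra in its quotient ring. For each root $\alpha$ of $g$ we have $A/(x-\alpha)\cong k[y]$, and this gives $d$ primes of co-GK $1$.

Let $V$ be the span of $1,x,\ldots,x^{d-1},y$. Give $x$ weight $1$ and $y$ weight $d-1$. Replacing $yx$ by $xy+g(x)$ does not increase weights. So $V^n$ lies in the span of the monomials $x^iy^j$ with $i+(d-1)j\le(d-1)n$, and it clearly contains all of them. Hence
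$$\dim(V^n)\ =\ (d-1)n^2/2+{\rm O}(n).$$
Thus $A$ has quadratic growth and $\GC(A)\le(d-1)/2$. If $m$ is the number of primes of co-GK $1$, then Theorem \ref{thm: domain} gives
$$d\ \le\ m\ \le\ 2\,\GC(A)+1\ \le\ d,$$
so equality holds throughout. \qed

\begin{thebibliography}{99}

\bibitem{Bell} J. P. Bell, A dichotomy result for prime algebras of Gelfand--Kirillov dimension two, \emph{J. Algebra} {\bf 324} (2010). We use the numbering of arXiv:0911.4214.

\bibitem{BS} J. P. Bell and A. Smoktunowicz, The prime spectrum of algebras of quadratic growth, \emph{J. Algebra} {\bf 319} (2008); arXiv:0704.2381.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, American Mathematical Society, 2000.

\bibitem{Mar} W. S. Martindale III, Prime rings satisfying a generalized polynomial identity, \emph{J. Algebra} {\bf 12} (1969), 576--584.

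\bibitem{Paz} A. Paz, An application of the Cayley--Hamilton theorem to matrix polynomials in several variables, \emph{Linear and Multilinear Algebra} {\bf 15} (1984), 161--170.

\bibitem{Sh} Y. Shitov, An improved bound for the lengths of matrix algebras, \emph{Algebra Number Theory} {\bf 13} (2019), 1501--1507.

\bibitem{SSW} L. W. Small, J. T. Stafford and R. B. Warfield, Jr., Affine algebras of Gelfand--Kirillov dimension one are PI, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 97} (1985), 407--414.

\bibitem{SW} L. W. Small and R. B. Warfield, Jr., Prime affine algebras of Gelfand--Kirillov dimension one, \emph{J. Algebra} {\bf 91} (1984), 386--389.

\bibitem{St} B. Stenstr\"om, \emph{Rings of Quotients}, Springer, 1975.

\bibitem{VGSA} I. Vorotnikov, N. Glebskii, A. Shipova and I. Afanasev, A linear upper bound in Paz's length conjecture, preprint, arXiv:2612.41381.

\bibitem{We} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

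\end{thebibliography}

\end{document}
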